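\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[On universal spaces and Cohen colorings]
{On Cohen colorings and universal spaces for uniformly G\^ateaux smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26; Secondary 03E35, 46B03}

\begin{abstract}
We give a short proof of a theorem of C. Brech and P. Koszmider: for $\kappa=\omega_1$ and for $\kappa=\cc$, consistently, each Banach space of density $\kappa$ omits, up to isomorphism, some space of density $\kappa$ with a uniformly G\^ateaux differentiable renorming. Both cardinals are treated by one argument and in one model, where $\cc=\omega_2$. The omitted space is induced by a coloring of pairs of $0$-$1$ sequences: the color of a pair is the value of a Cohen generic function at the first place where the two sequences differ. Apart from textbook properties of Cohen forcing, the set-theoretic part is a single application of the pigeonhole principle.
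\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Mazur theorem one separable Banach space, namely $C([0,1])$, contains copies of all the others. For the densities $\omega_1$ and $\cc$ the existence of such a space depends on the axioms of set theory. This remains so if we only ask it to contain the members of the following small class.

\begin{definition}
A Banach space is called UG if it has an equivalent uniformly G\^ateaux differentiable norm. A compact space is called uniform Eberlein if it is homeomorphic to a weakly compact subset of a Hilbert space.
\end{definition}

It follows from results of M. Bell \cite{bell} and of M. Fabian, G. Godefroy and V. Zizler \cite{fgz} that under the continuum hypothesis (CH) some UG space of density $\omega_1=\cc$ is universal, that is, it contains isomorphic copies of all UG spaces of this density. In the other direction, C. Brech and P. Koszmider showed in \cite{bk-continuum} that there may be no universal Banach space of density $\cc$. Then, in \cite{bk}, they proved that for $\kappa=\omega_1$ and for $\kappa=\cc$ it may happen that no Banach space of density $\kappa$, UG or not, contains all UG spaces of density $\kappa$. They use a separate model for each cardinal, obtained from a specially designed partial order which adds a Boolean algebra with a uniform Eberlein Stone space.

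Later M. D\v zamonja \cite{dzamonja} obtained the case $\kappa=\omega_1$ in the Cohen model, building such an algebra from one Cohen real along a simplified morass. Recently P. Borodulin-Nadzieja, M. Marsy and K. Ryduchowski \cite{bmr} used generic families of finite sets to prove a related consistency result on complementedly universal spaces with unconditional bases of size $\omega_1$.

The purpose of this paper is to give a simpler proof of the theorem of \cite{bk}. It yields both cases at once:

\begin{theorem}\label{main}
It is consistent that $\cc=\omega_2$ and that, for both $\kappa=\omega_1$ and $\kappa=\cc$, for every Banach space $X$ of density at most $\kappa$ there is a UG Banach space $Y$ of density $\kappa$ which does not embed isomorphically into $X$.
\end{theorem}

The formulation in terms of spaces of continuous functions follows. The dual ball $K=B_{Y^*}$ with the weak$^*$ topology is a uniform Eberlein compact space of weight $\kappa$, and $Y$ embeds into $C(K)$, so $C(K)$ does not embed into $X$. For $\kappa=\cc$ one may take $X=\ell_\infty/c_0$, and then $K$ is not a continuous image of $\beta\N\setminus\N$.

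Banach spaces are real. By $[\Gamma]^2$ we denote the set of two-element subsets of $\Gamma$, by $\kappa^{<\omega}$ the set of finite sequences of elements of $\kappa$, and by $c_{00}(\Gamma)$ the space of finitely supported real functions on $\Gamma$. The characteristic function of a set $F$ is $\chi_F$, and $e_x=\chi_{\{x\}}$. For forcing we refer to \cite{kunen}. As in \cite{bk}, UG spaces are recognized through the following characterization, which is needed for no other purpose.

\begin{theorem}[Theorem 2, \cite{fgz}]\label{ug}
A Banach space is UG if and only if its dual unit ball is a uniform Eberlein compact space in the weak$^*$ topology.
\end{theorem}

We keep the overall plan of \cite{bk}: find a generic object on which the norms of finite sums from a dense subset of $X$ do not depend, and use it to make a sum of $m$ vectors of $Y$ long when the corresponding sum in $X$ is short, and vice versa. Definition \ref{guess} below is a counterpart, for colorings, of condition $(*)$ in the first proof of \cite{dzamonja}, where the small size of the Cohen forcing is also exploited. The spaces $Y_c$ which we use are those of P. Koszmider and K. Ryduchowski \cite{kr}, and go back to S. Shelah and J. Stepr\=ans \cite{ss} and H. Wark \cite{wark}. Composing a Cohen real with a ground model function on pairs is a classical device (see \cite{roitman, todorcevic}), and so is the use of Cohen subsets to destroy universal structures, due to Shelah (see the appendix of \cite{ks}).

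The simplification comes from combining these ingredients. Every coloring $c$ gives a UG space $Y_c$, so the generic object does not have to satisfy any constraints. It can therefore be a Cohen subset of $\omega$ or of $\omega_1$, turned into a coloring by a one-line formula. No Boolean algebras, amalgamations of conditions, morasses, or names for spaces and operators are needed. Section 2 involves no forcing, and Section 3 involves Banach spaces only in its last paragraph.

\section{Spaces induced by colorings}

In this section we reduce Theorem \ref{main} to a statement about colorings of pairs. Here $\kappa$ is an infinite cardinal, $\Gamma$ is an infinite set, and a coloring is a function $c:[\Gamma]^2\rightarrow\{0,1\}$. A set $A\subseteq\Gamma$ is $i$-monochromatic if $c$ takes the value $i$ on all pairs from $A$. In particular, singletons are monochromatic in both colors.

\begin{definition}[\cite{kr}]
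Given a coloring $c$, let $Y_c$ be the completion of $c_{00}(\Gamma)$ in the norm
$$\|y\|_c=\sup\Big\{\Big(\sum_{x\in A}y(x)^2\Big)^{1/2}: A\subseteq\Gamma \text{ is finite and $0$-monochromatic}\Big\}.$$
\end{definition}

\begin{lemma}\label{space}
$Y_c$ is a UG space of density $|\Gamma|$. If $F\subseteq\Gamma$ has $m\geq1$ elements, then $\|\chi_F\|_c=\sqrt m$ when $F$ is $0$-monochromatic, and $\|\chi_F\|_c=1$ when $F$ is $1$-monochromatic.
\end{lemma}

\begin{proof}
We have $\|y\|_\infty\leq\|y\|_c\leq\|y\|_2$ for $y\in c_{00}(\Gamma)$. By the first inequality the linearly dense set $\{e_x:x\in\Gamma\}$ is $1$-separated, so the density is $|\Gamma|$. By the second, the identity extends to a bounded operator $J:\ell_2(\Gamma)\rightarrow Y_c$ with dense range. Its adjoint is injective and weak$^*$-to-weak continuous, so it maps $B_{Y_c^*}$ homeomorphically onto a weakly compact subset of $\ell_2(\Gamma)$. Thus $Y_c$ is UG by Theorem \ref{ug}.

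If $F$ is $0$-monochromatic, the supremum defining $\|\chi_F\|_c$ is attained at $A=F$. If $F$ is $1$-monochromatic, each $0$-monochromatic set meets it in at most one point.
\end{proof}

\begin{definition}\label{guess}
A coloring $c$ guesses a function $r:\kappa^{<\omega}\rightarrow\{0,1\}$ if for every $f:\Gamma\rightarrow\kappa$ and every integer $m\geq2$ there are distinct $x_1,\dots,x_m\in\Gamma$ such that $\{x_1,\dots,x_m\}$ is $i$-monochromatic for
$$i=r(f(x_1),\dots,f(x_m)).$$
\end{definition}

\begin{proposition}\label{reduction}
For every Banach space $X$ of density at most $\kappa$ there is $r:\kappa^{<\omega}\rightarrow\{0,1\}$ such that, whenever a coloring $c$ guesses $r$, the space $Y_c$ does not embed isomorphically into $X$.
\end{proposition}

\begin{proof}
Let $\{v_\eta:\eta<\kappa\}$ be dense in $X$ and define $r$ by
$$r(\eta_1,\dots,\eta_m)=1\quad\text{if and only if}\quad\|v_{\eta_1}+\dots+v_{\eta_m}\|>m^{1/4}.$$
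Suppose that $c$ guesses $r$ and that $T:Y_c\rightarrow X$ is an isomorphic embedding. After rescaling $T$, there is an integer $n\geq2$ such that
$$\|y\|_c\leq\|Ty\|\leq(n-1)\|y\|_c\quad\text{for all }y\in Y_c.$$
Put $m=n^4$ and choose $f:\Gamma\rightarrow\kappa$ with $\|Te_x-v_{f(x)}\|<1/m$ for all $x\in\Gamma$. Let $F=\{x_1,\dots,x_m\}$ and $i$ be given by Definition \ref{guess}, and let $v=\sum_{x\in F}v_{f(x)}$. Then $\|v-T\chi_F\|<1$.

\textbf{Case 1.} $i=1$. Then $\|v\|>n$ by the definition of $r$. But $\|\chi_F\|_c=1$ by Lemma \ref{space}, so $\|v\|<(n-1)+1=n$.

\textbf{Case 2.} $i=0$. Then $\|v\|\leq n$ by the definition of $r$. But $\|\chi_F\|_c=n^2$ by Lemma \ref{space}, so $\|v\|>n^2-1>n$.

Both cases are impossible, so there is no such $T$.
\end{proof}

\section{Densities $\omega_1$ and $\cc$}

It remains to find a model where $\cc=\omega_2$ and where, for $\kappa=\omega_1$ and $\kappa=\omega_2$, every $r$ is guessed by a coloring on a set of cardinality $\kappa$. The ground model $V$ satisfies CH. Throughout the section $\lambda$ is either $\omega$ or $\omega_1$, and $\kappa=\lambda^+$. The next definition is made in $V$, and $\C_\lambda$, $\Gamma_\lambda$ denote the same sets in all extensions.

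\begin{definition}
$\C_\lambda$ is the set of all functions $p:\alpha\rightarrow\{0,1\}$ with $\alpha<\lambda$, ordered by $q\leq p$ if $q\supseteq p$. $\Gamma_\lambda$ is a fixed subset of $\{0,1\}^\lambda$ of cardinality $\kappa$. For distinct $x,y\in\Gamma_\lambda$ let
$$\Delta(x,y)=\min\{\alpha<\lambda:x(\alpha)\neq y(\alpha)\}.$$
\end{definition}

Note that $|\C_\lambda|=\lambda$, by CH when $\lambda=\omega_1$. We identify a $\C_\lambda$-generic filter with its union $g:\lambda\rightarrow\{0,1\}$, and associate with it the coloring $c_g:[\Gamma_\lambda]^2\rightarrow\{0,1\}$ given by
$$c_g(\{x,y\})=g(\Delta(x,y)).$$

\begin{lemma}\label{key}
Let $W\supseteq V$ be a model of ZFC with the same cardinals as $V$, let $r:\kappa^{<\omega}\rightarrow\{0,1\}$ belong to $W$, and let $g$ be $\C_\lambda$-generic over $W$. Then $c_g$ guesses $r$ in $W[g]$.
\end{lemma}

\begin{proof}
We argue in $W$. Let $m\geq2$ and let $p\in\C_\lambda$ force that $\dot f$ is a function from $\Gamma_\lambda$ into $\kappa$. For each $x\in\Gamma_\lambda$ choose $q_x\leq p$ and $\eta_x<\kappa$ such that $q_x\Vdash\dot f(\check x)=\check\eta_x$. Since $x\in V$, the pair
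$$\big(q_x,\ x{\restriction}\dom(q_x)\big)$$
belongs to $\C_\lambda\times\C_\lambda$. This set has cardinality $\lambda<|\Gamma_\lambda|$, so some distinct $x_1,\dots,x_m\in\Gamma_\lambda$ give the same pair. Let $q$ be its first term. Then $q$ forces $\dot f(\check x_k)=\check\eta_{x_k}$ for all $k\leq m$. Moreover $x_1,\dots,x_m$ agree on $\dom(q)$, so none of the ordinals $\Delta(x_j,x_k)$, $j<k\leq m$, is in $\dom(q)$.

Let $\beta<\lambda$ be above these finitely many ordinals and let $i=r(\eta_{x_1},\dots,\eta_{x_m})$. Extend $q$ to $q':\beta\rightarrow\{0,1\}$ by giving it the constant value $i$ on $\beta\setminus\dom(q)$. Then $q'\in\C_\lambda$, and $q'$ forces that $\{x_1,\dots,x_m\}$ is $i$-monochromatic and that $i=r(\dot f(x_1),\dots,\dot f(x_m))$. As $q'\leq p$, the lemma follows by genericity.
\end{proof}

\begin{definition}
In $V$, let $\PP_1$ be the countable support product of $\omega_3$ copies of $\C_{\omega_1}$, let $\PP_0$ be the finite support product of $\omega_2$ copies of $\C_\omega$, and let $\PP=\PP_1\times\PP_0$.
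\end{definition}

These are the usual forcings for adding $\omega_3$ Cohen subsets of $\omega_1$ and $\omega_2$ Cohen reals. Let $G=G_1\times G_0$ be $\PP$-generic over $V$. We recall the standard facts from Chapters VII and VIII of \cite{kunen}. The forcing $\PP_1$ is $\sigma$-closed and, by CH, $\omega_2$-c.c., so it preserves cardinals and CH. In $V[G_1]$ the forcing $\PP_0$ is still the c.c.c.\ forcing adding $\omega_2$ Cohen reals. Hence $V[G]$ has the same cardinals as $V$ and satisfies $\cc=\omega_2$. Also, $\PP$ is $\omega_2$-c.c., being an $\omega_2$-c.c.\ forcing followed by a c.c.c.\ one.

\begin{lemma}\label{factor}
For every $r:\kappa^{<\omega}\rightarrow\{0,1\}$ in $V[G]$ there are an intermediate model $W\supseteq V$ with $r\in W$ and a function $g$ which is $\C_\lambda$-generic over $W$, such that $V[G]=W[g]$.
\end{lemma}

\begin{proof}
If $\lambda=\omega_1$, view $V[G]$ as a $\PP$-extension of $V$. If $\lambda=\omega$, view it as a $\PP_0$-extension of $V[G_1]$. In either case the forcing is $\kappa$-c.c.\ and has $\kappa^+$ coordinates which are copies of $\C_\lambda$. In the respective ground model take a name $\dot r$ for $r$ and, for each $s\in\kappa^{<\omega}$, a maximal antichain $A_s$ of conditions deciding whether $\dot r(\check s)=1$. Altogether these are at most $\kappa$ conditions, each with countable support. So one of the $\kappa^+$ coordinates lies outside all these supports.

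Let $g$ be the generic function at this coordinate and let $W$ be the extension of $V$ by all the other coordinates of $\PP$. In $W$ one can tell which element of $A_s$ belongs to the generic filter, so $r\in W$. By the product lemma (Theorem VIII 1.4 of \cite{kunen}), $g$ is $\C_\lambda$-generic over $W$ and $V[G]=W[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work in $V[G]$, where $\cc=\omega_2$. Let $\kappa\in\{\omega_1,\cc\}$ and let $X$ be a Banach space of density at most $\kappa$. Take $r$ from Proposition \ref{reduction}, and then $W$ and $g$ from Lemma \ref{factor}. Since $V\subseteq W\subseteq V[G]$, the model $W$ has the same cardinals as $V$. By Lemma \ref{key} the coloring $c_g$ guesses $r$ in $W[g]=V[G]$. Therefore $Y_{c_g}$ does not embed isomorphically into $X$, and by Lemma \ref{space} it is a UG space of density $|\Gamma_\lambda|=\kappa$.
\end{proof}

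\end{document}
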